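# A short proof of Scheider's theorem on breathers of the cubic Klein–Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheider proved that families of time-periodic, weakly localized solutions of $\partial_t^2U-\Delta U+m^2U=\Gamma(x)U^3$ on $\mathbb R\times\mathbb R^3$ emanate from every nontrivial, nondegenerate radial stationary solution. We give a short, self-contained proof using only elementary linear ODE theory and the inverse function theorem. The idea is to prescribe the oscillating Fourier modes at the origin rather than their phases at infinity. The proof also removes two hypotheses on $\Gamma$.

## 1. The theorem

We consider real solutions of

$$\partial_t^2U-\Delta U+m^2U=\Gamma(x)\,U^3\qquad\text{on }\mathbb R\times\mathbb R^3. \tag{1}$$

We write $r=|x|$ and identify radial functions with their profiles on $[0,\infty)$. Let $X_p$ be the Banach space of continuous radial functions $u:\mathbb R^3\to\mathbb R$ with

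$$\|u\|_{X_p}=\sup_{r\ge0}\,(1+r^2)^{p/2}|u(r)|<\infty .$$

A stationary solution $w\in X_1$ of (1) is a solution of

$$-\Delta w+m^2w=\Gamma w^3. \tag{2}$$

For bounded continuous $\Gamma$, distributional solutions of (2) in $X_1$ are of class $C^2$, by Lemma 1 below. We call $w$ *nondegenerate* if

$$q\in X_1\cap C^2(\mathbb R^3),\quad -\Delta q+m^2q=3\Gamma w^2q\qquad\Longrightarrow\qquad q\equiv0. \tag{3}$$

(The arXiv version of [1] misprints $m^2q$ as $q$ in its condition (5). The hypothesis used in the proof there is the one above, for the linearization of (2); see [1, (11b)].)

**Theorem.** *Let $\omega>m>0$, and let $\Gamma$ be bounded, continuous and radial. Let $w\in X_1\setminus\{0\}$ satisfy (2) and (3). For every integer $s\ge1$ there are an open interval $J_s\ni0$ and functions*

$$U^\alpha(t,x)=u_0^\alpha(x)+\sum_{k=1}^\infty2\cos(\omega kt)\,u_k^\alpha(x),\qquad u^\alpha_k\in X_1,\quad\alpha\in J_s,$$

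*with $U^0=w$ and the following properties.*

**(i)** *Each $U^\alpha$ belongs to $C^2(\mathbb R\times\mathbb R^3)\cap C^\infty(\mathbb R,X_1)$ and is a time-periodic classical solution of (1).*

**(ii)** *The map $\alpha\mapsto(u_k^\alpha)_{k\ge0}$ is smooth for the norm $\sum_k2^k\|u_k\|_{X_1}$, hence also in $\ell^1(\mathbb N_0,X_1)$, and*

$$\frac{d}{d\alpha}\Big|_{\alpha=0}u_k^\alpha\not\equiv0\iff k=s.$$

*For $\alpha\ne0$ the solution $U^\alpha$ is nonstationary. Families with different $s$ have only $w$ in common.*

**(iii)** *For $\alpha\neq0$, infinitely many of the modes $u_k^\alpha$ are nonzero.*

### Previous results

This is Theorem 1 of Scheider [1]. There it is assumed in addition that $\Gamma\in C^1$ and, for (iii), that $\Gamma\ne0$ almost everywhere. The proof in [1] builds on the Helmholtz theory of Mandel and Scheider [2], and it is the only proof I know of.

Mandel and Scheider [3] later constructed breathers by a dual variational method, without radial symmetry. In three dimensions, their Klein–Gordon result gives distributional solutions for nonlinearities $Q(x)|U|^{p-2}U$ with localized $Q>0$ and $2<p<4$. It therefore does not contain the theorem above.

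### What is new

The main contribution is the simpler proof. In [1], each oscillating mode is given a phase at infinity, and one of these phases serves as a bifurcation parameter. We prescribe the values at the origin instead. The linear problem for each oscillating mode is then an initial value problem, which is always uniquely solvable, and no bifurcation problem arises.

| Step | In [1] | Here |
|---|---|---|
| Linear theory | Compact Helmholtz resolvents, far-field expansions, Prüfer transformation, and a separate construction for phase $0$ | Gronwall's inequality and a linear contraction |
| Nonlinear step | Crandall–Rabinowitz theorem, after checking the Fredholm property, simplicity of the kernel and transversality | Local inversion of a map whose derivative is the identity |
| Regularity | $L^{4/3}$–$L^4$ resolvent estimate, a bootstrap for decay in $k$, and elliptic regularity | A weight in the norm and the formula for a radial Hessian |

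As by-products, both additional hypotheses on $\Gamma$ are removed and the modes decay exponentially in $k$.

### Credit for ideas

The Fourier ansatz, the spaces $X_p$, the use of $\ell^1$ convolution, and the comparison of the modes $n$ and $3n$ in (iii) come from [1, 2]. For a single radial Helmholtz equation, the initial value problem at the origin is used in [4, 5]. The physics literature on quasi-breathers observes, by counting parameters, that the radiating modes can be chosen freely at the origin [6, 7]. Small solutions of nonlinear Helmholtz equations are obtained from linear waves by a fixed point argument in [8], and [3] mentions this as a possible route to small breathers. No result from any of these papers is used below.

## 2. The linear problem

We first record the classical substitution $y=ru$. For a function $y$ on $[0,\infty)$, put $\|y\|_{C^1}=\|y\|_\infty+\|y'\|_\infty$.

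**Lemma 1.** *Let $g\in X_0$, and let $y\in C^2[0,\infty)$ satisfy $y''=rg$ and $y(0)=0$. Then $u=y/r$, with $u(0)=y'(0)$, belongs to $C^2(\mathbb R^3)$, and*

$$\Delta u=g,\qquad|\nabla u|\le r\|g\|_\infty,\qquad|D^2u|\le2\|g\|_\infty,\qquad\|u\|_{X_1}\le\|y\|_{C^1}.$$

*Every continuous radial distributional solution of $\Delta u=g$ is of this form.*

*Proof.* Integrating $(ry'-y)'=r^2g$ gives $u'=rh$, where $h(r)=\int_0^1\theta^2g(\theta r)\,d\theta$. Hence, for $x\ne0$,

$$\nabla u=h\,x,\qquad D^2u=h\,I+(g-3h)\,\frac{xx^T}{r^2}.$$

Both expressions extend continuously to $x=0$, because $3h(0)=g(0)$. So $u\in C^2(\mathbb R^3)$. The Hessian has eigenvalues $h,h,g-2h$, and $|h|\le\|g\|_\infty/3$. This gives $\Delta u=g$ and the two derivative bounds. The last bound follows from $|u|\le\|y'\|_\infty$ and $r|u|\le\|y\|_\infty$.

Conversely, if $\Delta u=g$, then $y=ru$ vanishes at $0$ and satisfies $y''=rg$ in distributions on $(0,\infty)$. Integrating twice shows that $y\in C^2[0,\infty)$. ∎

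Now set

$$V=3\Gamma w^2,\qquad\mu_k=\omega^2k^2-m^2,\qquad L_k=-\Delta-\mu_k-V\qquad(k\in\mathbb Z).$$

Since $V\in X_2$, we have $\int_0^\infty|V|\,dr<\infty$ and $V(r)\to0$ as $r\to\infty$.

**Lemma 2.** *There are a constant $C$ and linear maps $S_k=S_{-k}:X_3\to X_1\cap C^2(\mathbb R^3)$ such that*

$$L_kS_kf=f,\qquad\|S_kf\|_{X_1}\le C\|f\|_{X_3}\qquad(k\in\mathbb Z,\ f\in X_3).$$

*For $k\ne0$ we have $(S_kf)(0)=0$, and there is $q_k\in X_1\cap C^2(\mathbb R^3)$ with*

$$L_kq_k=0,\qquad q_k(0)=1,\qquad\|q_k\|_{X_1}\le C.$$

*Proof.* By Lemma 1, we obtain a solution $u=y/r\in X_1\cap C^2(\mathbb R^3)$ of $L_ku=f$ from any solution of

$$-y''-\mu_ky=Vy+rf \tag{4}$$

on $[0,\infty)$ with $y(0)=0$ and $\|y\|_{C^1}<\infty$. It satisfies $u(0)=y'(0)$ and $\|u\|_{X_1}\le\|y\|_{C^1}$.

*Case $k\ne0$: solve outwards from the origin.* Let $y$ be the solution of the linear equation (4) with $y(0)=0$ and $y'(0)=a$. Put $\kappa=\sqrt{\mu_k}\ge\sqrt{\mu_1}>0$ and $z=y'+i\kappa y$. Then

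$$(e^{-i\kappa r}z)'=-e^{-i\kappa r}(Vy+rf),\qquad|y'|\le|z|,\qquad|y|\le\mu_1^{-1/2}|z|.$$

Since $\int_0^\infty r(1+r^2)^{-3/2}\,dr=1$, integration gives

$$|z(r)|\le|a|+\|f\|_{X_3}+\mu_1^{-1/2}\int_0^r|V|\,|z|\,d\rho .$$

By Gronwall's inequality,

$$\|y\|_{C^1}\le\big(1+\mu_1^{-1/2}\big)\exp\Big(\mu_1^{-1/2}\int_0^\infty|V|\,d\rho\Big)\big(|a|+\|f\|_{X_3}\big).$$

The constant does not depend on $k$. Taking $a=0$ defines $S_kf=y/r$. Taking $a=1$ and $f=0$ defines $q_k=y/r$.

*Case $k=0$: solve inwards from infinity.* Here $\mu_0=-m^2$. Choose $R$ with $|V|\le m^2/2$ on $[R,\infty)$. For bounded continuous $h$ on $[R,\infty)$, let

$$(Kh)(r)=\frac1{2m}\int_R^\infty e^{-m|r-\rho|}h(\rho)\,d\rho\qquad(r\ge R).$$

Direct calculation gives

$$-(Kh)''+m^2Kh=h,\qquad\|Kh\|_\infty\le m^{-2}\|h\|_\infty,\qquad\|(Kh)'\|_\infty\le m^{-1}\|h\|_\infty .$$

Thus $y\mapsto K(Vy)$ has norm at most $1/2$, and each of the equations

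$$\eta=K(V\eta+rf),\qquad\psi=e^{-mr}+K(V\psi)$$

has a unique bounded continuous solution on $[R,\infty)$. The function $\eta$ solves (4), depends linearly on $f$, and satisfies $|\eta|\le2m^{-2}\|f\|_{X_3}$ and $|\eta'|\le2m^{-1}\|f\|_{X_3}$. The function $\psi$ solves (4) with $f=0$, has bounded derivative, and is not identically zero.

Extend $\eta$ and $\psi$ to $[0,\infty)$ as solutions of their linear differential equations. Gronwall's inequality on the fixed interval $[0,R]$ gives $\|\psi\|_{C^1}<\infty$ and $\|\eta\|_{C^1}\le C'\|f\|_{X_3}$, with $C'$ independent of $f$.

We have $\psi(0)\ne0$, since otherwise $q=\psi/r$ would contradict (3). Therefore

$$y=\eta-\frac{\eta(0)}{\psi(0)}\,\psi$$

solves (4), vanishes at $0$, is linear in $f$, and satisfies $\|y\|_{C^1}\le C''\|f\|_{X_3}$. Set $S_0f=y/r$. ∎

## 3. Proof of the theorem

### Construction

Let $E_p$ be the Banach space of functions

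$$v(t,x)=\sum_{k\in\mathbb Z}e^{i\omega kt}v_k(x),\qquad v_k=v_{-k}\in X_p,\qquad\|v\|_{E_p}=\sum_{k\in\mathbb Z}2^{|k|}\|v_k\|_{X_p}<\infty .$$

A product has modes $(v\tilde v)_k=\sum_jv_j\tilde v_{k-j}$. Since $2^{|k|}\le2^{|j|}2^{|k-j|}$, we have

$$\|v\tilde v\|_{E_{p+p'}}\le\|v\|_{E_p}\|\tilde v\|_{E_{p'}}.$$

Hence $N(v)=\Gamma\,(3wv^2+v^3)$ is a continuous polynomial map from $E_1$ to $E_3$, and

$$\Gamma\,(w+v)^3=\Gamma w^3+Vv+N(v). \tag{5}$$

By Lemma 2, the formula $(Sf)_k=S_kf_k$ defines a bounded linear map $S:E_3\to E_1$. So

$$\Phi:E_1\to E_1,\qquad\Phi(v)=v-SN(v),$$

is smooth, with $\Phi(0)=0$ and $D\Phi(0)=I$. By the inverse function theorem, $\Phi$ is a smooth diffeomorphism between two neighbourhoods of $0$.

Let $Q=2\cos(\omega st)\,q_s\in E_1$. For $\alpha$ in a small open interval $J_s\ni0$, define

$$v^\alpha=\Phi^{-1}(\alpha Q),\qquad U^\alpha=w+v^\alpha .$$

Then $U^0=w$. Written mode by mode, the definition says

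$$v_k^\alpha=\alpha Q_k+S_k\big(N(v^\alpha)_k\big). \tag{6}$$

### Proof of (i)

We drop the superscript $\alpha$. By (6) and Lemma 2, each $v_k$ is $C^2$ and satisfies $L_kv_k=N(v)_k$. Together with (2) and (5), this shows that the modes $u_k$ of $U$ satisfy

$$-\Delta u_k-\mu_ku_k=(\Gamma U^3)_k\qquad(k\in\mathbb Z). \tag{7}$$

Since $U\in E_1$ and $\Gamma U^3\in E_3$, it follows that

$$\|u_k\|_{X_1}+\|\Delta u_k\|_\infty=O\big((1+k^2)\,2^{-|k|}\big).$$

By Lemma 1, the same bound holds for $\nabla u_k$ and $D^2u_k$ on bounded sets.

Thus the series $U=\sum_ke^{i\omega kt}u_k$ converges locally uniformly, together with all its termwise derivatives of order at most two in $(t,x)$. Its termwise time derivatives of every order converge in $X_1$, uniformly in $t$. Hence $U\in C^2(\mathbb R\times\mathbb R^3)\cap C^\infty(\mathbb R,X_1)$. Multiplying (7) by $e^{i\omega kt}$ and summing over $k$ gives (1).

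### Proof of (ii)

The curve $\alpha\mapsto U^\alpha$ is smooth in $E_1$. Its derivative at $0$ is $D\Phi(0)^{-1}Q=Q$, whose only nonzero modes are $k=\pm s$.

Evaluating (6) at $x=0$ gives

$$u_s^\alpha(0)=\alpha,\qquad u_k^\alpha(0)=0\quad(k\ge1,\ k\ne s). \tag{8}$$

So for $\alpha\ne0$ the solution $U^\alpha$ is nonstationary and belongs to no family with a different $s$.

### Proof of (iii)

The open set $\Omega=\{\Gamma\ne0\}$ is nonempty. Otherwise (2) would give $w=w(0)\sinh(mr)/(mr)$, which is impossible for $w\in X_1\setminus\{0\}$.

Suppose that $U=U^\alpha$ has only finitely many nonzero modes. We show that $\alpha=0$.

We claim that every $u_k$ with $k\ge1$ vanishes on $\Omega$. If not, let $n\ge1$ be the largest index for which this fails. On $\Omega$ we then have $u_{3n}=0$ and $(U^3)_{3n}=u_n^3$. Equation (7) with $k=3n$ gives $\Gamma u_n^3=0$ on $\Omega$, a contradiction.

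It follows that $\Gamma U^3$ is independent of $t$ on all of $\mathbb R^3$. By (7) and (8), $\Delta u_s+\mu_su_s=0$ and $u_s(0)=\alpha$. Therefore

$$u_s=\alpha\,\frac{\sin(\sqrt{\mu_s}\,r)}{\sqrt{\mu_s}\,r}.$$

This function vanishes on the nonempty open set $\Omega$, so $\alpha=0$. The theorem is proved. ∎

## 4. Remark: all nearby solutions

The curves above need not coincide with those constructed in [1], which are selected by auxiliary far-field conditions that are not part of the theorem. The same argument shows how they are related.

Replace the weight $2^{|k|}$ by $1$. Then $\Phi$ is still a local diffeomorphism at $0$. The function $U=w+v$ solves the system (7) if and only if $L_k\Phi(v)_k=0$ for all $k$. For $k=0$ this means $\Phi(v)_0=0$, by (3). For $k\ne0$ it means $\Phi(v)_k=v_k(0)\,q_k$, by uniqueness for the initial value problem for (4).

So the solutions of (7) near $w$ in $\ell^1(\mathbb N_0,X_1)$ are exactly

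$$U=w+\Phi^{-1}\Big(\sum_{k\ge1}2a_k\cos(\omega kt)\,q_k\Big),\qquad(a_k)\text{ near }0\text{ in }\ell^1(\mathbb N).$$

They form a smooth manifold with coordinates $a_k=u_k(0)$. Near $w$, the branches of [1] are curves in this manifold, and ours are its coordinate axes.
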